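\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mthm}{Main Theorem}
\numberwithin{equation}{section}
\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\C{\mathbb C}\def\F{\mathbb F}
\def\cP{\mathcal P}\def\cJ{\mathcal J}\def\cC{\mathcal C}\def\cG{\mathcal G}
\def\h{\mathfrak h}\def\eps{\varepsilon}\def\eZ{\mathcal{EZ}}
\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\newcommand{\para}[2]{\bigskip\noindent #1. {\bf #2.}}
\title{Elliptic Multiple Zeta Values of Fixed Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
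Let $D_{N,l}$ be the number of $\Q$-linearly independent elliptic multiple zeta values of weight $N$ and length $l$, modulo lower length. For every fixed $l$ we prove an asymptotic formula for $D_{N,l}$, with a rational leading coefficient and relative error $O(1/N)$. For $N+l$ odd, $D_{N,l}$ is asymptotic to $l$ times the number of indecomposable motivic multiple zeta values of weight $N+1$ and depth $l$. We also bound the leading coefficient explicitly from both sides. No transcendence conjecture is assumed.
\end{abstract}

\section{Introduction}

\noindent 1.1. {\bf Multiple zeta values of fixed depth.}
Let $d_{k,l}$ be the dimension of the depth-graded motivic Lie algebra in weight $k$ and depth $l$. It counts motivic multiple zeta values modulo $\zeta(2)$, products and lower depth~\cite{Br}. By work of Zagier, Ihara--Takao and Goncharov (see~\cite{Br,Gon}),
\begin{equation}\label{genus0}
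d_{k,2}=\frac k6+O(1)\quad(k\text{ even}),\qquad d_{k,3}=\frac{k^2}{48}+O(k)\quad(k\text{ odd}).
\end{equation}
In general, $d_{k,l}$ is predicted by the Broadhurst--Kreimer conjecture~\cite{BK,Br}.

\para{1.2}{Elliptic multiple zeta values}
Enriquez's A-elliptic multiple zeta values $I^A(n_1,\dots,n_r;\tau)$, $n_i\ge0$, are holomorphic functions on the upper half-plane $\mathbb H$, defined by iterated integrals on a punctured elliptic curve~\cite{E}. Their weight is $n_1+\dots+n_r$ and their length is $r$. Let $\mathcal L_l\eZ^A_N$ be the $\Q$-span of those of weight $N$ and length at most $l$, and put
\[
D_{N,l}=\dim_\Q\mathcal L_l\eZ^A_N/\mathcal L_{l-1}\eZ^A_N .
\]
Matthes~\cite{M} proved that $D_{N,2}$ is $\lfloor N/3\rfloor+1$ for odd $N$ and zero for even $N$, and he asked for $D_{N,l}$ in general. He also found $D_{N,3}=\lfloor (N+1)/6\rfloor$ for odd $N$~\cite{M2}. For even $N$, Katayama~\cite{K} and Cao, Li and Zhou~\cite{CLZ} recently computed $D_{N,3}$; it equals $N^2/16+O(N)$. These results rest on solving the Fay and shuffle equations in the length at hand.

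\para{1.3}{The main result}
We treat all lengths at once. Throughout, $l$ is fixed and implied constants may depend on it.

\begin{mthm}
There are positive rational numbers $c_1=\frac12$, $c_2=\frac16$, $c_3=\frac1{16}$, $c_4,\dots$ such that, with $\sum_{j\ge0}u_jt^j=\exp\big(\sum_{l\ge1}c_lt^l/l\big)$, the following holds.
\begin{enumerate}
\item[(i)] If $l\ge2$ and $N+l$ is odd, then
\[
D_{N,l}=\frac{2c_l}{(l-1)!}\,N^{l-1}+O(N^{l-2})=l\cdot d_{N+1,l}+O(N^{l-2}).
\]
\item[(ii)] If $l\ge3$ and $N+l$ is even, then
\[
D_{N,l}=\frac{u_{l-2}-2c_{l-1}}{(l-2)!}\,N^{l-2}+O(N^{l-3}),\qquad\text{and}\quad u_{l-2}>2c_{l-1}.
\]
\item[(iii)] Let $p_l$ be the sum of the $l$-th powers of the roots of $24z^3-12z^2-3z-1$. Then
\[
\frac{p_l}{2^l-1}\le c_l\le\frac{2^l}{5^l-1}.
\]
\end{enumerate}
\end{mthm}

Thus the leading terms of the elliptic dimensions and of the genus zero dimensions determine each other. For $l=2,3$, the factor $l$ in (i) can be seen by comparing \eqref{genus0} with the results quoted in 1.2. By (iii), every limit point of $c_l^{1/l}$ lies between $0.371$ and $0.4$. We do not obtain a closed formula for $c_l$ when $l\ge4$. By (i), the expected formula is equivalent to the leading order of the motivic Broadhurst--Kreimer conjecture (Section~5).

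The proof does not use the Fay relations. As in~\cite{BMS,K,CLZ}, we start from the expansion into iterated Eisenstein integrals. The derivations in this expansion are known to be related to the Ihara bracket~\cite{Br2}. We show that, up to the error term, $d_{N+1,l}$ and $D_{N,l}$ are the ranks of \emph{one} element of $\Q[\GL_l(\Z)]$, acting on polynomials and on polynomial vector fields respectively. An approximation theorem expresses both ranks through the von Neumann rank of that element. This rank can also be computed on the finite sets $(\Z/n)^l$, and comparing level $n$ with levels $2n$ and $5n$ gives (iii).

\para{1.4}{Plan of the paper}
Section~2 introduces the group ring element and states the approximation theorem. Section~3 recalls what we need about elliptic multiple zeta values. The Main Theorem is proved in Section~4, and the approximation theorem in the appendix.

\section{Preliminaries}

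\noindent 2.1. {\bf The Ihara bracket.}
We use the polynomial description of the Ihara bracket, due to Ecalle and Brown (cf.~\cite{Br}). Let $\cP_r=\Q[X_1,\dots,X_r]$. With the product $A(X_1,\dots,X_r)B(X_{r+1},\dots,X_{r+s})$, the space $\cP=\bigoplus_{r\ge0}\cP_r$ is the free associative algebra on the elements $X^n=\ad(x_0)^n(x_1)\in\cP_1$. Let $\mathbb L\subset\cP$ be the free Lie algebra on $\cP_1$. For $A\in\cP_r$, let $D_A$ be the derivation $x_0\mapsto0$, $x_1\mapsto[x_1,A]$. On $g\in\cP_1$ it is given by
\begin{equation}\label{DA}
D_Ag=g(X_1+\dots+X_{r+1})\big(A(X_2,\dots,X_{r+1})-A(X_1,\dots,X_r)\big).
\end{equation}
The \emph{Ihara bracket} is $\{A,B\}=[A,B]+D_AB-D_BA$. One has $[D_A,D_B]=D_{\{A,B\}}$, and both
\[
A\circ B=AB+D_AB\qquad\text{and}\qquad\eps_AB=[A,B]+D_AB
\]
are actions of the Lie algebra $(\cP,\{\,,\})$ on $\cP$. For $f\in\cP_1$ and $B\in\cP_{l-1}$,
\begin{align}\label{eps}
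\eps_fB={}&f(X_1)B(X_2,\dots,X_l)-f(X_l)B(X_1,\dots,X_{l-1})\notag\\
&+\sum_{i=1}^{l-1}\big(f(X_{i+1})-f(X_i)\big)B(X_1,\dots,X_i+X_{i+1},\dots,X_l).
\end{align}

Let $G=\GL_l(\Z)$ act on $V=\langle X_1,\dots,X_l\rangle_\Q$ and on $\cP_l=\bigoplus_m\Sym^mV$. Each of the operations above multiplies its arguments in disjoint variables and then applies a fixed element of $\Q[G]$. By Dedekind's lemma, $\Q[G]$ acts faithfully on $\cP_l$. Multilinear identities between these operations are therefore identities in $\Q[G]$. In particular, $\eps$ extends to an action on rational functions.

\para{2.2}{The Lie algebra generated by even polynomials}
Let $\h\subset\mathbb L$ be generated under the Ihara bracket by the even elements of $\cP_1$, and let $U$ be its enveloping algebra. We write $\h_{l,m}$ and $U_{l,m}$ for the parts with $l$ variables and degree $m$; they vanish for odd $m$.

The motivic Lie algebra is the subalgebra of $(\mathbb L,\{\,,\})$ generated by elements $\sigma_{2n+1}=X^{2n}+(\text{higher depth})$, $n\ge1$~\cite{Br}. Here the depth is the number of variables, and the weight is the degree plus the depth. In weight $k$ and modulo depth $>l$, it is spanned by brackets of at most $l$ generators. Only $O(k^{l-2})$ of these have fewer than $l$ factors, and only $O(k^{l-2})$ of the brackets spanning $\h_{l,k-l}$ involve $X^0$. Hence
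\begin{equation}\label{dh}
d_{k,l}=\dim\h_{l,k-l}+O(k^{l-2})\qquad(l\ge2).
\end{equation}
Writing $f^+$ for the even part of $f$, define $T_l\in\Q[G]$ by
\[
T_l\big(f_1(X_1)\cdots f_l(X_l)\big)=\{f_1^+,\{f_2^+,\dots,\{f_{l-1}^+,f_l^+\}\dots\}\}.
\]
Then $\h_{l,m}=T_l(\Sym^mV)$. Put $X_0=-X_1-\dots-X_l$, and let $\rho\in G$ permute $X_0,\dots,X_l$ cyclically.

\begin{lem}\label{lem:T}
We have $T_l\delta=T_l$ for every diagonal $\delta\in G$, and $\rho T_l=T_l$. For each $j\in\{1,\dots,l\}$, the element $T_l$ is a linear combination of the $T_l\sigma$, where $\sigma$ permutes $X_1,\dots,X_l$ and $\sigma X_j=X_l$.
\end{lem}
\begin{proof}
It suffices to check this on polynomials. The first claim is clear. The last one holds because, by the Jacobi identity, a multilinear bracket is a combination of right-normed brackets ending in any prescribed argument.

For the second claim, use induction on $l$, the case $l=1$ being clear. Let $f$ be even, and regard a $\rho$-invariant $A\in\cP_{l-1}$ as a cyclically invariant function $\tilde A$ of $l$ variables with sum zero. By \eqref{DA} and \eqref{eps},
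\[
\{f,A\}=\eps_fA-D_Af=\sum_{i\in\Z/(l+1)}\big(f(X_{i+1})-f(X_i)\big)\tilde A(X_i+X_{i+1},X_{i+2},\dots,X_{i-1}),
\]
which is $\rho$-invariant.
\end{proof}

\begin{lem}\label{lem:free}
The map $w\mapsto\eps_w(X^{-1})$ is injective on $U$.
\end{lem}
\begin{proof}
For a rational function $B$ with at most a simple pole where its last variable vanishes, let $\Res B$ be the residue there. Formula \eqref{eps} gives $\Res(\eps_fB)=f\circ\Res B$ for $f\in\cP_1$. Hence $\Res\eps_w(X^{-1})=w\circ1$. For $A\in\h$, the derivation $D_A$ preserves the Poincar\'e--Birkhoff--Witt filtration of $\cP=U(\mathbb L)$. So $w\mapsto w\circ1$ induces the inclusion $\Sym\h\to\Sym\mathbb L$ on associated graded spaces, and is injective.
\end{proof}

\noindent 2.3. {\bf Ranks of group ring elements.}
Let $T\in\Q[G]$, and let $S_i$ be finite $G$-sets such that each $g\neq1$ fixes $o(|S_i|)$ points. The sofic L\"uck approximation theorem (\cite{ES}, Proposition~6.1; \cite{JZ}, Theorem~1.3) says that
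\begin{equation}\label{sofic}
\rk T=\lim_{i\to\infty}\frac{\rank(T\mid\Q[S_i])}{|S_i|}
\end{equation}
exists and does not depend on the $S_i$. This is the \emph{von Neumann rank} of $T$. The following theorem is proved in the appendix.

\begin{thm}\label{thm:approx}
Let $l\ge2$, and let $T\in\Q[G]$ be invariant under multiplication by $-\mathrm{id}\in G$. Then $\rk T\in\Q$. Let $W_m$ be $\Sym^mV$ with $m$ even, or $\Sym^mV\otimes V^*$ with $m$ odd. Then
\[
\rank(T\mid W_m)=2\rk T\cdot\dim W_m+O(m^{l-2}).
\]
\end{thm}

We define $c_l=l\cdot\rk T_l$, so that $c_1=\frac12$. For even $m$ we obtain
\begin{equation}\label{dimh}
\dim\h_{l,m}=\frac{2c_l}{l!}m^{l-1}+O(m^{l-2}).
\end{equation}
Thus a homogeneous basis of $\h_i=\bigoplus_m\h_{i,m}$ has $\frac{c_i}i\frac{x^i}{i!}+O(x^{i-1})$ elements of degree $\le x$. Counting functions $a\frac{x^i}{i!}+O(x^{i-1})$ and $b\frac{x^j}{j!}+O(x^{j-1})$ give $ab\frac{x^{i+j}}{(i+j)!}+O(x^{i+j-1})$ for the tensor product. Poincar\'e--Birkhoff--Witt monomials with a repeated factor contribute only to the error term. Therefore
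\begin{equation}\label{dimU}
\sum_{d\le x}\dim U_{j,d}=\frac{u_j}{j!}x^j+O(x^{j-1})\qquad(j\ge1).
\end{equation}

\section{Review of elliptic multiple zeta values}

\noindent 3.1. {\bf Basic properties.}
We use the conventions of~\cite{M}, where the following four facts can be found. Put
\[
\cJ_{r,N}=(2\pi i)^{-N}\sum_{n_1+\dots+n_r=N}I^A(n_1,\dots,n_r;\tau)X_1^{n_1-1}\cdots X_r^{n_r-1}.
\]
Let $\cC_{r,N}$ be the constant term of its expansion in $q=e^{2\pi i\tau}$. Set $\beta_m=B_m/m!\neq0$ for even $m\ge0$, and $\beta_m=0$ for all other $m\in\Z$.

(a) The shuffle product gives $\mathcal L_l\eZ^A_N\cdot\mathcal L_{l'}\eZ^A_{N'}\subset\mathcal L_{l+l'}\eZ^A_{N+N'}$.

(b) We have $I^A(m)=(2\pi i)^m\beta_m$, and $I^A(a,b)=\frac12I^A(a)I^A(b)$ if $a+b$ is even. So $\cC_{1,m}=\beta_mX^{m-1}$, and $\cC_{2,m}$ has rational coefficients for even $m$.

(c) Up to signs and reversal of words, the constant terms of the $I^A$ are the coefficients, in the letters $\ad^n(x)(y)$, of $e^{\pi it}\Phi(\tilde y,t)e^{2\pi i\tilde y}\Phi(\tilde y,t)^{-1}$. Here $\Phi$ is the Drinfel'd associator, $t=-\ad(x)(y)$, and $\tilde y=-\sum_n\frac{B_n}{n!}(2\pi i)^{n-1}\ad^n(x)(y)$. There are $2^r$ words of length $r$ in $\tilde y,t$. Hence for fixed $r$, the coefficients of all the $\cC_{r,m}$ together span a $\Q$-vector space of dimension at most $2^r$.

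(d) Put $E_{2k}=(2k-1)(2\pi i)^{-2k}G_{2k}$, where $G_{2k}$ is the Eisenstein series and $G_0=-1$. For $r\ge2$, Enriquez's differential equation~\cite{E} reads
\[
\frac{\partial}{\partial\tau}\cJ_{r,N}=\sum_{k\ge0}E_{2k}\,\eps_{X^{2k-2}}\cJ_{r-1,N-2k+1},
\]
with $\eps_f$ given by \eqref{eps}. Terms of negative weight are zero.

\para{3.2}{Iterated Eisenstein integrals}
Let $\cG(\emptyset)=1$. For $\mathbf k=(k_1,\dots,k_j)$ with $k_i\ge0$, let $\cG(\mathbf k)\in\C[[q]][\tau]$ be the primitive of $E_{2k_1}\cG(k_2,\dots,k_j)$ without constant term. These functions are linearly independent over $\C$ (\cite{LMS}, Section~2). Put
\[
\eps_{\mathbf k}=\eps_{X^{2k_1-2}}\cdots\eps_{X^{2k_j-2}},\qquad|\mathbf k|=\sum_i(2k_i-1).
\]
By (b), (d) and induction on $r$,
\begin{equation}\label{expansion}
\cJ_{r,N}=\sum_{j=0}^{r-1}\ \sum_{\mathbf k\in\Z_{\ge0}^j,\ |\mathbf k|\le N}\cG(\mathbf k)\,\eps_{\mathbf k}\,\cC_{r-j,N-|\mathbf k|}.
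\end{equation}

\section{The dimension of the space of elliptic multiple zeta values}

\noindent 4.1. {\bf Polynomial vector fields.}
Let $M_{l,m}$ be the span of the polynomials $\eps_{f_1}\cdots\eps_{f_{l-1}}g$ of degree $m$, where $f_i\in\cP_1$ are even monomials and $g\in\cP_1$ is an odd monomial. The next proposition is the source of the factor $l$ in the Main Theorem.

\begin{prop}\label{prop:vf}
There is an isomorphism $T_l(\Sym^mV\otimes V^*)\cong M_{l,m}$. Hence, for $l\ge2$ and odd $m$,
\begin{equation}\label{dimM}
\dim M_{l,m}=\frac{2c_l}{(l-1)!}m^{l-1}+O(m^{l-2}).
\end{equation}
\end{prop}
\begin{proof}
View $\Sym^mV\otimes V^*$ as a space of vector fields, with the action $(\gamma\xi)(v)=\gamma(\xi(\gamma^{-1}v))$ for $\gamma\in G$ and $v\in V$. Put $s=X_1+\dots+X_l$. The isomorphism will be $\xi\mapsto\xi(s)$.

A field $\xi$ in the image of $T_l$ is $\rho$-invariant by Lemma~\ref{lem:T}. If it kills $s=-X_0$, then it kills every $X_i$. So the map is injective.

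By the other two claims of Lemma~\ref{lem:T}, the image of $T_l$ is spanned by the $T_l\xi$ with
\[
\xi=f_1(X_1)\cdots f_{l-1}(X_{l-1})\,g(X_l)\frac\partial{\partial X_l},\qquad f_i\text{ even},\ g\text{ odd}.
\]
It remains to show that $(T_l\xi)(s)=\eps_{f_1}\cdots\eps_{f_{l-1}}g$. This is clear for $l=1$. In general $T_l=\Theta\cdot(T_1\otimes T_{l-1})$, where $\Theta\in\Z[G]$ expresses $\{f,A\}=\eps_fA-D_Af$. Each term of $\Theta$ is, up to sign, a substitution $\gamma:(X_1,\dots,X_l)\mapsto(w,v_2,\dots,v_l)$, which contributes $f(w)A(v_2,\dots,v_l)$.

Let $\eta$ be a vector field in $X_2,\dots,X_l$, and put $B=\eta(X_2+\dots+X_l)$. For the terms of \eqref{eps} we have $s\equiv v_2+\dots+v_l$ modulo $w$, so
\[
\big(\gamma(f(X_1)\eta)\big)(s)=f(w)B(v_2,\dots,v_l).
\]
For the two terms of $D_Af$ we have $s=w$, so the left-hand side vanishes. Thus $\big(\Theta(f\eta)\big)(s)=\eps_fB$, and the claim follows by induction. Theorem~\ref{thm:approx} now gives \eqref{dimM}.
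\end{proof}

\noindent 4.2. {\bf The case where $N+l$ is odd.}
For a $\Q$-vector space $W$, the \emph{rank} of a tensor in $\mathcal O(\mathbb H)\otimes_\Q W$ is the dimension of the $\Q$-span of its coordinates. It is subadditive. If the $\phi_i$ are linearly independent, the rank of $\sum\phi_i\otimes w_i$ is $\dim\langle w_i\rangle$. For $N>0$, the number $\Sigma_{N,l}=\dim\mathcal L_l\eZ^A_N$ is the rank of $(\cJ_{r,N})_{1\le r\le l}$.

There are $O(N^j)$ tuples $\mathbf k$ of length $j$ with $|\mathbf k|\le N$. By 3.1(c), discarding all terms of \eqref{expansion} that belong to a set of $O(N^a)$ tuples changes the rank by $O(N^a)$. This remains true when several weights $N'\le N$ are taken together.

Let $l\ge2$ and let $N+l$ be odd. Discard the tuples of length at most $l-2$, and those of length $l-1$ with $|\mathbf k|=N$ or some $k_i=0$. These are $O(N^{l-2})$ tuples. What remains is
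\[
\sum_{\mathbf k}\cG(\mathbf k)\otimes\beta_m\,\eps_{\mathbf k}X^{m-1},\qquad k_1,\dots,k_{l-1}\ge1,\quad m=N-|\mathbf k|>0 .
\]
Here $m$ is even, so $\beta_m\ne0$, and the rank is $\dim M_{l,N-l}$. By \eqref{dimM},
\begin{equation}\label{odd}
\Sigma_{N,l}=\frac{2c_l}{(l-1)!}N^{l-1}+O(N^{l-2}).
\end{equation}
Also $\Sigma_{N,l-1}=O(N^{l-2})$, since only discarded tuples contribute to it. Together with \eqref{dh} and \eqref{dimh}, this proves part (i). Comparing with \eqref{genus0}, or with the results of~\cite{M,K,CLZ}, gives $c_2=\frac16$ and $c_3=\frac1{16}$.

\para{4.3}{The case where $N+l$ is even}

\begin{prop}\label{prop:even}
If $l\ge3$ and $N+l$ is even, then
\[
\Sigma_{N,l}=\sum_{d\le N-l+2}\dim U_{l-2,d}+O(N^{l-3}).
\]
\end{prop}
\begin{proof}
In both bounds we discard the $O(N^{l-3})$ tuples that have length at most $l-3$, or length $l-2$ and some $k_i=0$. For a remaining tuple of length $l-2$, the operator $\eps_{\mathbf k}$ is the action of an element of $U_{l-2,d}$ with $d=|\mathbf k|-l+2$. These elements span $U_{l-2,d}$.

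\emph{Upper bound.} Tuples of length $l-1$ contribute nothing, because $\cC_{1,m}=0$ for odd $m$. A tuple of length $l-2$ contributes $\cG(\mathbf k)\otimes(\eps_{\mathbf k}\cC_{1,m},\eps_{\mathbf k}\cC_{2,m})$, where $m=N-l+2-d$ is even. The second factor is rational by 3.1(b). For fixed $d$, these factors span a quotient of $U_{l-2,d}$.

\emph{Lower bound.} Let $N'$ run over the weights $N'\le N$ with $N'\equiv N\bmod 2$. Multiplying by $I^A(N-N')$ and using 3.1(a),(b), we see that $\Sigma_{N,l}$ is at least the rank of $(\cJ_{l-1,N'})_{N'}$. After discarding, this is the rank of the linear map on $\bigoplus_{d\le N-l+2}U_{l-2,d}$ given on $U_{l-2,d}$ by
\[
w\longmapsto\big(\beta_m\,\eps_wX^{m-1}\big)_{N'},\qquad m=N'-l+2-d .
\]
This map is injective. Indeed, if $w_d$ is the nonzero component of lowest degree of an element, then the entry of its image at $N'=d+l-2$ is $\eps_{w_d}(X^{-1})$. This is nonzero by Lemma~\ref{lem:free}.
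\end{proof}

The formula in part (ii) follows from Proposition~\ref{prop:even}, \eqref{dimU}, and \eqref{odd} for $l-1$. The next lemma completes the proof of (ii).

\begin{lem}
We have $u_j>2c_{j+1}$ for all $j\ge1$.
\end{lem}
\begin{proof}
Let $\cP_1^-$ be the space of odd polynomials, and let $K_j$ be the kernel of the surjection $U_j\otimes\cP_1^-\to\bigoplus_mM_{j+1,m}$. By \eqref{dimU} and \eqref{dimM}, its dimension in odd degree $m$ is $(u_j-2c_{j+1})m^j/j!+O(m^{j-1})$. For $j=1$ this is $m/6+O(1)$.

We have $K_j\supset U_{j-1}K_1$. Project this subspace to $\Sym^j(\h_1)\otimes\cP_1^-$, and fix a monomial order on the free module $\Sym(\h_1)\otimes\cP_1^-$. The product of a leading monomial of $K_1$ with a monomial of $\Sym^{j-1}(\h_1)$ is a leading monomial of the projection. In degree $m$ there are $\gg m^j$ such products, and each monomial arises at most $j$ times. So $K_j$ has dimension $\gg m^j$ in degree $m$.
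\end{proof}

\noindent 4.4. {\bf Passage to finite level.}
Let $\Gamma$ be a finite abelian group. Identify $\Q[\Gamma^l]$ with the span of the words $y_{z_1}\cdots y_{z_l}$, $z_i\in\Gamma$, and let $G$ act on such a word as it does on $\exp(z_1X_1+\dots+z_lX_l)$. The group ring elements of 2.1 then define the cyclotomic Ihara bracket studied in~\cite{Gon}:
\[
\{A,B\}=[A,B]+D_AB-D_BA,\qquad D_A(y_z)=[y_z,A^z],
\]
where $A^z$ is obtained from $A$ by adding $z$ to all indices. Let $\h(\Gamma)$ be the Lie algebra generated by the $e_w=y_w+y_{-w}$. Its part of degree $l$ is $T_l\Q[\Gamma^l]$. Each $g\ne1$ in $G$ fixes $O(n^{l-1})$ points of $(\Z/n)^l$, so \eqref{sofic} gives
\begin{equation}\label{finite}
\dim\h(\Z/n)_l=\frac{c_l}l\,n^l+o(n^l).
\end{equation}

\begin{prop}\label{prop:upper}
We have $(5^l-1)c_l\le2^l$.
\end{prop}
\begin{proof}
Let $\Gamma'=\Z/5n$ and $\Gamma=5\Gamma'$. Let $\mathfrak x$ be the span of the $e_a$ with $a\notin\Gamma$; it has dimension $2n$. For $a+b+c=0$ in $\Gamma'$, put
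\[
\theta(a,b)=\sum_\pm\big([y_{\mp a},y_{\pm b}]+[y_{\mp b},y_{\pm c}]+[y_{\mp c},y_{\pm a}]\big),
\]
so that $\theta(a,b)=\theta(b,c)$. From $\{y_a,y_b\}=[y_a,y_b]+[y_b-y_a,y_{a+b}]$ we get
\[
\{e_a,e_b\}=\theta(a,b)+\theta(a,-b).
\]
So $\theta(a,b)\equiv-\theta(a,-b)$ modulo $\{\mathfrak x,\mathfrak x\}$ whenever $a,b\notin\Gamma$.

Let $\Pi$ be the set of pairs with $a\equiv b\not\equiv0\bmod5$. Every $\theta(a,b)$ with $(a,b)\notin\Gamma^2$ is congruent, up to sign, to one indexed by $\Pi$. Indeed, if one of $a,b,c$ lies in $\Gamma$, we may assume it is $c$, and then $(a,-b)\in\Pi$. Otherwise two of $a,b,c$ are congruent modulo $5$, and we rotate. Next, for $(a,b)\in\Pi$ we have
\[
\theta(a,b)=\theta(b,-a-b)\equiv-\theta(b,a+b)=-\theta(a+b,-a-2b),
\]
and $(a+b,-a-2b)\in\Pi$. This substitution has infinite order in $\GL_2(\Z)$. Each nontrivial power of it fixes $O(n)$ pairs, so it has $o(n^2)$ orbits on $\Pi$.

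Hence $\{\h(\Gamma)_1,\mathfrak x\}\subset\{\mathfrak x,\mathfrak x\}+Z$ for a subspace $Z\subset\h(\Gamma')_2$ of dimension $o(n^2)$. The ideal generated by $Z$ has dimension $o(n^l)$ in degree $l$. Modulo this ideal, $\h(\Gamma)$ normalizes the subalgebra generated by $\mathfrak x$. Therefore
\[
\dim\h(\Gamma')_l\le\dim\h(\Gamma)_l+(2n)^l/l+o(n^l),
\]
and we conclude by \eqref{finite}.
\end{proof}

\noindent 4.5. {\bf A free ideal.}
The homomorphism $A\mapsto D_A$ has kernel $\Q y_0$ on $\h(\Gamma)$. Let $\bar\h(\Gamma)$ be its image.

\begin{prop}\label{prop:ideal}
There is a graded surjection $\bar\h(\Gamma\times\Z/2)\to\bar\h(\Gamma)$ whose kernel is a free Lie algebra.
\end{prop}
\begin{proof}
For $i\ne j$ in $\Gamma\times\Z/2$, let $t_{ij}=t_{ji}$ be the derivation with $y_i\mapsto[y_i,y_j]$ and $y_j\mapsto[y_j,y_i]$ that kills the other letters. For distinct indices these satisfy the braid relations $[t_{ij},t_{km}]=[t_{ij},t_{ik}+t_{jk}]=0$. For $w\neq0$ we have $D_{e_w}=\sum_it_{i,i+w}$. For $w,z\in\Gamma$ with $w\ne0$, put
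\[
a_w=D_{e_{(w,0)}},\qquad b_z=\sum_{x\in\Gamma}t_{(x,0),(x+z,1)},
\]
so that $D_{e_{(z,1)}}=b_z+b_{-z}$. Let $\mathfrak a$ and $\mathfrak b$ be generated by the $a_w$ and by the $b_z$ respectively. With $P_x=\{(x,0),(x+z,1)\}$ we have
\[
a_w+b_{z+w}+b_{z-w}=\sum_{x\in\Gamma}\ \sum_{i\in P_x,\ j\in P_{x+w}}t_{ij}.
\]
By the braid relations this element commutes with $b_z$. So $\mathfrak a$ normalizes $\mathfrak b$, and
\[
\mathfrak a\subset\bar\h(\Gamma\times\Z/2)\subset\mathfrak a+\mathfrak b.
\]
Setting all $y_{(x,1)}$ equal to zero kills $\mathfrak b$ and maps $\mathfrak a$ isomorphically onto $\bar\h(\Gamma)$. This defines the surjection, and its kernel lies in $\mathfrak b$.

Finally, $\mathfrak b$ is free on the $b_z$. To see this, set $y_{(x,0)}=0$ for $x\neq0$ and work modulo terms of degree $\ge2$ in $y_{(0,0)}$. A Lie polynomial $F(b_z)$ then sends $y_{(0,0)}$ to $[y_{(0,0)},F(y_{(z,1)})]$, which is nonzero if $F\ne0$. The Shirshov--Witt theorem now shows that the kernel is free.
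\end{proof}

\noindent 4.6. {\bf End of the proof of the main result.}
Only the lower bound in (iii) remains; it also gives $c_l>0$. Let $h_l(n)=\dim\bar\h(\Z/n)_l$. For odd $n$, Proposition~\ref{prop:ideal} gives
\[
\prod_{l\ge1}(1-t^l)^{h_l(2n)-h_l(n)}=1-\sum_{l\ge1}\nu_l(n)t^l,
\]
where $\nu_l(n)\ge0$ counts free generators of degree $l$. Replace $t$ by $t/n$ and let $n\to\infty$ in each coefficient. By \eqref{finite},
\[
\exp\Big(-\sum_{l\ge1}(2^l-1)c_l\frac{t^l}l\Big)=1-\sum_{l\ge1}\nu_lt^l\qquad\text{with all }\nu_l\ge0 .
\]
The values of $c_1,c_2,c_3$ give $\nu_1=\frac12$, $\nu_2=\frac18$ and $\nu_3=\frac1{24}$. Hence, coefficient by coefficient,
\[
\sum_{l\ge1}(2^l-1)c_l\frac{t^l}l\ \ge\ -\log\Big(1-\frac t2-\frac{t^2}8-\frac{t^3}{24}\Big)=\sum_{l\ge1}p_l\frac{t^l}l .
\]
All $p_l$ are positive, and the Main Theorem is proved.\qed

\section{Outlook}

The motivic Broadhurst--Kreimer conjecture~\cite{BK,Br} states that
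\[
\prod_{k,l}(1-s^kt^l)^{d_{k,l}}=1-\frac{s^3}{1-s^2}\,t+\frac{s^{12}}{(1-s^4)(1-s^6)}\,(t^2-t^4).
\]
Replace $t$ by $(1-s)t$ and let $s\to1$. By \eqref{dh} and \eqref{dimh}, the leading order of the conjecture is the identity $\exp(-\sum c_lt^l/l)=1-t/2+t^2/24$. By the Main Theorem, its depth $l$ part is equivalent to
\[
D_{N,l}\sim\frac2{(l-1)!}\left[\Big(\frac{3+\sqrt3}{12}\Big)^l+\Big(\frac{3-\sqrt3}{12}\Big)^l\right]N^{l-1}\qquad(N+l\text{ odd}).
\]
We have not proved this for $l\ge4$. The predicted rate $(3+\sqrt3)/12\approx0.394$ lies within the bounds of (iii). For example, (iii) gives $\frac{29}{1440}\le c_4\le\frac1{39}$, while the prediction is $c_4=\frac7{288}$. Any closed formula for $D_{N,l}$ in all lengths would decide the leading order of the motivic Broadhurst--Kreimer conjecture.

\appendix
\section{Ranks on symmetric powers}

We prove Theorem~\ref{thm:approx} using Iwasawa algebras. Lemma~\ref{lem:kernel} adapts an argument of Fu for $\SL_2$~\cite{Fu}. The connection with von Neumann ranks is made for products of $\SL_2$ by Guerrero S\'anchez and Souza~\cite{GS}. Lemmas~\ref{lem:simple} and~\ref{lem:faithful} are analogues of results in~\cite{AB} and~\cite{AW}.

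Let
\[
\tilde K=\{g\in\GL_l(\Z_3)\mid\det g=\pm1\},\qquad K=\tilde K/\{\pm1\}.
\]
Let $H_i\subset\SL_l(\Z_3)$ be the principal congruence subgroup of level $3^i$. Then $H=H_1$ is a uniform pro-$3$ group, and it is open and normal in $K$. The rings $\Lambda=\Z_3[[H]]$ and $\F_3[[H]]$ are Noetherian domains. The graded ring of $\F_3[[H]]$ for the powers of the augmentation ideal is the polynomial ring $\Sym(H/H_2)$ (\cite{DDMS}, Chapter~7). Let $Q$ be the skew field of fractions of $\Lambda$. Inverting $\Lambda\setminus\{0\}$ in $\Z_3[[K]]$ gives a crossed product $\mathcal A=Q*(K/H)$.

\begin{lem}\label{lem:simple}
$\mathcal A$ is a matrix ring over a skew field.
\end{lem}
\begin{proof}
A crossed product of a skew field by a finite group of outer automorphisms is simple Artinian. So it suffices to show that $K/H$ acts by outer automorphisms.

For $0\ne\mu\in\Lambda$, divide $\mu$ by the largest possible power of $3$, reduce modulo $3$, and let $\lambda(\mu)\in\Sym(H/H_2)$ be the leading term. The map $\lambda$ is multiplicative. It therefore extends to a homomorphism from $Q^\times$ to an abelian group, and is invariant under inner automorphisms. For $h\in H\setminus H_2$, the element $\lambda(h-1)$ is the class of $h$. So if $g\in K$ acts on $Q$ by an inner automorphism, it acts trivially on $H/H_2=\mathfrak{sl}_l(\F_3)$. Then $g\equiv\pm1\bmod3$, that is, $g\in H$.
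\end{proof}

Write $\mathcal A=\mathrm{Mat}_n(\Delta)$. For $T\in\mathcal A$, put $r(T)=\frac1n\rank_\Delta T\in\Q$.

\begin{lem}\label{lem:unique}
Let $W_i$ be finite-dimensional continuous representations of $K$ over $\Q_3$, and let $\epsilon_i\ge1$. Suppose that $\dim\ker(\mu\mid W_i)=O_\mu(\epsilon_i)$ for every $0\neq\mu\in\Lambda$. Then for every $T\in\Q[G]$,
\[
\rank(T\mid W_i)=r(T)\dim W_i+O(\epsilon_i).
\]
\end{lem}
\begin{proof}
Let $\mathcal R$ be the quotient of $\prod_i\End W_i$ by the ideal of sequences of rank $O(\epsilon_i)$. Every nonzero $\mu\in\Lambda$ becomes invertible in $\mathcal R$, so $\Z_3[[K]]\to\mathcal R$ extends to $\mathcal A$. On $\mathcal R$, the rank is defined up to $O(\epsilon_i)$. It is invariant under multiplication by units and additive on orthogonal idempotents. The $n$ diagonal matrix units of $\mathcal A$ are conjugate and sum to $1$, so each has rank $\frac1n\dim W_i+O(\epsilon_i)$. Up to units on both sides, $T$ is a sum of $n\,r(T)$ of them.
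\end{proof}

From now on we extend scalars to $\Q_3$, and regard elements of $\Lambda$ as $\Z_3$-valued measures on $H$.

\begin{lem}\label{lem:faithful}
Every nonzero $\mu\in\Lambda$ acts nontrivially on some $\Sym^mV$.
\end{lem}
\begin{proof}
We may assume $\mu\not\equiv0\bmod3$. Suppose that $\mu$ kills $v^m$ for all $v\in\Z_3^l$ and all $m$. Then the image of $\mu$ under $g\mapsto gv$ has vanishing moments, so it is zero.

As a measure on the additive group $\mathrm{Mat}_l(\Z_3)$, the reduction of $\mu$ corresponds to a nonzero power series
\[
F=\int\prod_{i,j}(1+z_{ij})^{g_{ij}}\,d\mu\in\F_3[[z_{ij}]].
\]
If each $v_j$ is a power of $3$, the image measure corresponds to $F(z_i^{v_j})$. We show that this can be made nonzero.

Take the terms of $F$ of lowest degree in the last column of variables. Among these, let $F_0$ consist of the terms of lowest degree $b$ in the other variables. Substitute $z_{il}=z_{i1}^{v_l}$, where $v_l>b$ is a power of $3$. The terms of lowest total degree now come from $F_0$, and distinct monomials of $F_0$ stay distinct. So the result is nonzero. Repeating this for the columns $l-1,\dots,2$ and taking $v_1=1$ gives a contradiction.
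\end{proof}

\begin{lem}\label{lem:kernel}
For $0\ne\mu\in\Lambda$, the kernels of $\mu$ on $\Sym^mV$ and on $\Sym^mV\otimes V^*$ have dimension $O(m^{l-2})$.
\end{lem}
\begin{proof}
Let $\varpi^3=3$ and $\mathfrak o=\Z_3[\varpi]$. We work over $\Q_3(\varpi)$, with the valuation normalized by $v(3)=1$. Put $n_m=\dim\Sym^mV$. For multi-indices with $|\alpha|=|\beta|$, put $b_{\alpha\beta}=\varpi^{|\beta|}X^\alpha\partial^\beta$ and call $|\beta|$ its degree. Call $b_{\alpha\beta}$ \emph{reduced} if $\alpha_1\beta_1=0$.

\emph{Step 1: a lattice.} On $\Sym^mV$, Euler's identity gives
\begin{equation}\label{euler}
\sum_ib_{\alpha+1_i,\beta+1_i}=\varpi(m-|\beta|)\,b_{\alpha\beta},
\end{equation}
where $1_i$ is the $i$-th unit vector. So each $b_{\alpha\beta}$ is a combination of reduced operators of at most the same degree, with coefficients that are polynomials in $m$ over $\mathfrak o$. Operators of degree $>m$ act as zero, and those of degree $m$ span $\End\Sym^mV$. There are $n_j^2-n_{j-1}^2$ reduced operators of degree $j$. Hence those of degree $\le m$ form a basis of $\End\Sym^mV$.

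Their $\mathfrak o$-span $\mathcal E_m$ is a ring, and $b_{\alpha\beta}b_{\alpha'\beta'}\equiv b_{\alpha+\alpha',\beta+\beta'}\bmod\varpi$. Thus $\mathcal E_m/\varpi=R/R_{>m}$, where $R_j$ is the part of bidegree $(j,j)$ of $\F_3[X,\xi]/(\sum_iX_i\xi_i)$. Since $l\ge2$, the ring $R=\bigoplus_jR_j$ is a domain.

\emph{Step 2: the expansion of $\mu$.} Elements of $H$ are congruent to $1$ modulo $3$, and $v(\beta!)\le|\beta|/2$. So Taylor's formula gives $\mu=\sum a_{\alpha\beta}b_{\alpha\beta}$ on polynomials, with $v(a_{\alpha\beta})\ge|\beta|/6$. By \eqref{euler},
\[
\mu=\sum_{b\text{ reduced}}a_b(m)\,b\qquad\text{on }\Sym^mV,
\]
where $a_b$ lies in the Tate algebra $\Q_3(\varpi)\langle z\rangle$ and has Gauss valuation at least $\deg(b)/6$. By Lemma~\ref{lem:faithful}, not all $a_b$ vanish.

The Tate algebra in one variable is a principal ideal domain. Write $a_b=a\,a_b'$, where $a$ has Gauss valuation $0$ and the $a_b'$ generate the unit ideal. Then $v(a_b'(m))\ge\deg(b)/6$ for all $m$. A B\'ezout identity shows that $\min_bv(a'_b(m))$ is bounded above independently of $m$. So there is an integer $e$ such that, for every $m$, this minimum is attained in degree at most $e$.

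\emph{Step 3: the kernel on $\Sym^mV$.} The series $a$ has finitely many zeros in $\Z_3$. So for all large $m$, a scalar multiple of $\mu$ lies in $\mathcal E_m$ and has a reduction with a nonzero term of degree at most $e$. As $R$ is a domain, multiplication by this reduction maps $R_{\le m-e}$ injectively into $R/R_{>m}$. Left multiplication by $\mu$ on $\End\Sym^mV$ has rank $n_m\rank\mu$, so $n_m\rank\mu\ge n_{m-e}^2$. Therefore
\[
\dim\ker\mu\le2(n_m-n_{m-e})=O(m^{l-2}).
\]

\emph{Step 4: the twist by $V^*$.} Assume $\mu\not\equiv0\bmod3$. On $\Sym^mV\otimes V^*=(\Sym^mV)^l$, it acts by a matrix $\tilde\mu\in\mathrm{Mat}_l(\Lambda)$, whose entries are $\mu$ multiplied by the matrix coefficients of $V^*$. We have $\tilde\mu\equiv\mu\cdot\mathrm{id}\bmod3$. So $\tilde\mu$ is injective on $\Lambda^l$, and hence invertible over $Q$. Thus $\nu\tilde\mu=\mu'\cdot\mathrm{id}$ for some $\nu\in\mathrm{Mat}_l(\Lambda)$ and $0\ne\mu'\in\Lambda$. Now apply Step~3 to $\mu'$.
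\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
The parity condition makes $W_m$ a representation of $K$. By Lemmas~\ref{lem:unique} and~\ref{lem:kernel},
\[
\rank(T\mid W_m)=r(T)\dim W_m+O(m^{l-2}).
\]
It remains to show that $r(T)=2\rk T$. By a theorem of Harris (see~\cite{BLLS}, Theorem~2.1), the $H_i$-coinvariants of a finitely generated torsion $\F_3[[H]]$-module have dimension $O(3^{-i}[H:H_i])$. Apply this to the quotient of $\F_3[[H]]$ by an element $\mu\not\equiv0\bmod3$. It follows that the representations $\Q_3[K/H_i]$ satisfy the hypothesis of Lemma~\ref{lem:unique} with $\epsilon_i=3^{1-i}[H:H_i]$. Hence the rank of $T$ on $\Q[K/H_i]$ is $(r(T)+o(1))[K:H_i]$.

Since $T$ is invariant under $-\mathrm{id}$, it has the same rank on $\Q[\tilde K/H_i]$, which has twice the dimension. Formula \eqref{sofic} for $S_i=\tilde K/H_i$ gives $\rk T=r(T)/2$.
\end{proof}

\end{document}
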